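\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\PP{{\mathbb P}}
\def\L{{\mathcal L}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\N{{\mathcal N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The birational type of Severi varieties]{On the birational type of Severi varieties in linear systems of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in a general linear system of plane curves of degree $d$ and dimension $n\leq \binom{d-1}{2}-5$, the irreducible curves with $\delta<n$ nodes form a variety which is rational if $3\delta\leq n$ and of general type otherwise. For the system of curves through at least $4d+2$ general points, we prove that this variety is not uniruled as soon as $3\delta\geq n+d$.
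\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d\geq 5$ and let $\PP^N$, with $N=d(d+3)/2$, be the space of complex plane curves of degree $d$. Set $p=p_d=\binom{d-1}{2}=N-3d+1$. For $0\leq\delta\leq p$, the {\it Severi variety} $V_{d,\delta}\subset\PP^N$ parametrizes the irreducible curves with $\delta$ nodes and no further singularities; their geometric genus is $g=p-\delta$. It is smooth of dimension $N-\delta=3d+g-1$, and it is irreducible by \cite{ha}. Given a linear system $\L\subset\PP^N$ of dimension $n$, we write $V_\delta(\L)=V_{d,\delta}\cap\L$.

The classical way to parametrize $V_\delta(\L)$ is to choose the nodes first, after which the conditions on the curve become linear. This requires $3\delta\leq n$. It is how Severi \cite{sev} proved the unirationality of $\mathcal M_g$ for $g\leq 10$, and Arbarello and Cornalba \cite{ac} developed the method on arbitrary rational surfaces. Here we ask whether a Severi variety can still be unirational once its nodes are too many to be general points. For general linear systems of codimension at least $3d+4$ there is a complete answer:

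\begin{thm}\label{thm:main}
Let $\L$ be a general linear system of plane curves of degree $d$ and dimension $n\leq p-5$, and let $0\leq\delta<n$. Then $V_\delta(\L)$ is rational if $3\delta\leq n$, and it is of general type if $3\delta>n$.
\end{thm}

Systems defined by base points, that is, complete linear systems on blow--ups of the plane, are not general in this sense. For them we locate the transition up to an error of $d/3$ in $\delta$, the range of $\delta$ being in general of order $d^2$:

\begin{thm}\label{thm:points}
Let $\L$ be the system of plane curves of degree $d$ through $k\geq 4d+2$ general points, let $n=N-k$, and let $0\leq\delta<n$. Then $V_\delta(\L)$ is rational if $3\delta\leq n$, and none of its irreducible components is uniruled if $3\delta\geq n+d$.
\end{thm}

In both theorems the rationality is the classical part. As for the negative direction, it follows from \cite{hm,eh} that $V_{d,\delta}$ is not unirational when $g\geq 24$ and it dominates $\mathcal M_g$. This requires $2g+6\leq 3d$, whereas the classical method stops when $g$ is about $d^2/3$. Diaz and Harris \cite{dh} computed the canonical class of a partial compactification of $V_{d,\delta}$, but the singularities of its closure stand in the way of drawing birational conclusions. We know of no earlier published obstruction to the unirationality of these varieties when $g$ is of order $d^2$.

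We do not settle the case $\L=\PP^N$. The variety $V_{d,\delta}$ is always uniruled, because $\PGL_3$ acts on it, and its unirationality for $3\delta>N$ and $g$ of order $d^2$ remains open. What we prove about it concerns its {\it Fujita invariant} $a(V_{d,\delta})$, cf.\ \cite{bm}. This is the least real number $a$ such that $K_Y+aH$ is pseudo--effective, where $Y$ is a desingularization of the closure of $V_{d,\delta}$ and $H$ is the pull--back of the hyperplane class.

\begin{prop}\label{prop:fujita}
One has $a(V_{d,\delta})=N+1-3\delta$ if $3\delta<p$, and $0<a(V_{d,\delta})\leq 3d+3$ if $3\delta\geq p$.
\end{prop}

All three statements come from the map sending a curve to its nodes. We take a $2$--form on the plane with a pole along a cubic and sum its pull--backs over the nodes, as Mumford \cite{mu} did for holomorphic forms and families of zero--cycles. The poles of the resulting form are under control on every birational model, so the singularities of the closure of the Severi variety never have to be analysed.

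In \S\ref{sec:prel} we collect the known facts that we use. The $2$--form is introduced in \S\ref{sec:rank}, where we estimate its rank. Theorem \ref{thm:main} and Proposition \ref{prop:fujita} are proved in \S\ref{sec:type}, and \S\ref{sec:points} contains the proof of Theorem \ref{thm:points} and two examples.

\section{Preliminary results}\label{sec:prel}

\subsection{Deformations of nodal curves}
We write $S_m=H^0(\O_{\PP^2}(m))$. A {\it marked curve} of degree $d$ and {\it genus} $g=p_d-\delta$ is a pair $(C,Z)$, where $C=\{f=0\}$ is a reduced, possibly reducible, plane curve of degree $d$ having only nodes, and $Z$ is a set of $\delta$ of its nodes such that $C\setminus Z$ is connected. A member of $V_{d,\delta}$ is marked by all its nodes. The space of {\it adjoints} is $A_Z=H^0(\I_Z(d-3))$.

\begin{lemma}\label{lemma:severi}
Let $(C,Z)$ be a marked curve as above. Then:

(i) the curves close to $C$ with a node close to each point of $Z$ form a smooth germ of dimension $N-\delta$, with tangent space $H^0(\I_Z(d))/\langle f\rangle$, and its general member belongs to $V_{d,\delta}$;

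(ii) $\dim(A_Z)=g$, and the spaces of adjoints form a vector bundle on this germ.
\end{lemma}

\begin{proof}
Part (i) is Severi's theorem on the independent smoothing of nodes, see \cite[\S4.7]{ser}. The space $A_Z$ is the space of sections of the dualizing sheaf of the partial normalization of $C$ at $Z$, which is connected of arithmetic genus $g$. At nearby points the dimension is at most $g$ by semicontinuity and at least $\dim(S_{d-3})-\delta=g$.
\end{proof}

\subsection{Curves with general double points}
The first part of the next statement is the case of the plane in \cite[Cor.~(4.6)]{ac}; see also \cite[Thm.~2.3]{cdgk}. The second is the planar case of \cite{ah}.

\begin{thm}\label{thm:ac}
Let $m\geq 1$ and let $Z$ be a set of $\delta$ general points of $\PP^2$.

(i) If $\delta\leq p_m$ and $3\delta<m(m+3)/2$, then the general curve of degree $m$ singular along $Z$ is irreducible, has nodes at the points of $Z$, and is smooth elsewhere.

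(ii) One has $h^0(\I_Z^2(m))=\max\{0,\dim(S_m)-3\delta\}$, unless $(m,\delta)=(2,2)$ or $(4,5)$. In these two cases $\dim(S_m)=3\delta$ and $h^0(\I_Z^2(m))=1$.
\end{thm}

Thus, if $3\delta<N$, the set $Z$ of nodes of a general member of $V_{d,\delta}$ is general, and the fibre over $Z$ of the {\it node map} $V_{d,\delta}\to\Sym^\delta(\PP^2)$ is dense in the linear space
\[
\PP_Z=\PP\bigl(H^0(\I_Z^2(d))\bigr)\simeq\PP^{N-3\delta}.
\]
Recall also that $\Sym^\delta(\PP^2)$ is rational \cite{ma}.

\subsection{Uniruled varieties in families}

\begin{lemma}\label{lemma:spec}
Let $U\to B$ be a smooth morphism of irreducible quasi--projective varieties. If a component $W$ of some fibre is not uniruled, then no component of the general fibre is uniruled.
\end{lemma}

\begin{proof}
The components of the geometric generic fibre are conjugate. Suppose they are uniruled. Pull back the family to a smooth curve joining the image of $W$ to a very general point of $B$, and compactify the component containing $W$. Since uniruledness passes to all components of a limit \cite[Thm.~IV.1.8]{ko}, $W$ is uniruled, a contradiction. One passes from the geometric generic fibre to the general one by resolving singularities, because uniruledness is invariant in smooth projective families \cite[Cor.~IV.1.10]{ko}.
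\end{proof}

\section{Poles and rank of the nodal form}\label{sec:rank}

From now on we fix a smooth cubic $E=\{e=0\}$ and affine coordinates $x,y$, and we regard the elements of $S_m$ as polynomials of degree at most $m$. The form $\Omega=dx\wedge dy/e$ has a simple pole along $E$ and is regular elsewhere on $\PP^2$.

Let $Y$ be a smooth irreducible variety with a morphism to $\PP^N$ which sends its general point to a curve of $V_{d,\delta}$ transverse to $E$. Let $Y'$ be the normalization of $Y$ in a finite Galois extension of its function field over which the nodes are defined. They give rational maps $z_1,\ldots,z_\delta\colon Y'\dashrightarrow\PP^2$. The form $\sum_i z_i^*\Omega$ is Galois invariant, so it descends to a rational $2$--form $\sigma$ on $Y$, which we call the {\it nodal form}.

\begin{lemma}\label{lemma:poles}
At the general point of any prime divisor $D\subset Y$, the form $\sigma$ is a section of $\Omega^2_Y(\log D)$. It is regular there if the corresponding curve meets $E$ in $3d$ distinct points.
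\end{lemma}

\begin{proof}
Let $D'\subset Y'$ be a prime divisor over $D$. Near its general point the $z_i$ are morphisms, and $Y'\to Y$ is given by $(w_1,w_2,\ldots)\mapsto(w_1^a,w_2,\ldots)$ in suitable analytic coordinates. Hence a form is regular, or logarithmic along $D$, if and only if its pull--back is regular, or logarithmic along $D'$. Each $z_i^*\Omega$ is logarithmic along $D'$, because $\Omega$ is logarithmic along $E$, and it is regular unless $z_i(D')\subset E$. Finally, a limit of nodes is a singular point of the limit curve, and a curve meeting $E$ in $3d$ distinct points has no singular point on $E$.
\end{proof}

Let $C=\{f=0\}$ be general in $V_{d,\delta}$, with set of nodes $Z$. The tangent vectors to $V_{d,\delta}$ at $C$ which leave the divisor $C\cap E$ fixed are those of the form $eh$ with $h\in A_Z$. Under the deformation $f+\varepsilon eh$, a node $z$ moves with velocity $-e(z)\,\mathsf H^{-1}\nabla h(z)$, where $\mathsf H$ is the Hessian matrix of $f$ at $z$. So $\sigma$ induces on $A_Z$ the alternating form
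\begin{equation}\label{eq:sigma}
\sigma_{C,Z}(h,h')=\sum_{z\in Z}\frac{e\cdot(h_xh'_y-h_yh'_x)}{\Hess(f)}(z),
\qquad \Hess(f)=f_{xx}f_{yy}-f_{xy}^2 .
\end{equation}
We use \eqref{eq:sigma} as a definition for every marked curve with $Z$ contained in the affine plane. Let $c=c(d,\delta)$ be the dimension of the kernel of $\sigma_{C,Z}$ for general $C\in V_{d,\delta}$.

\begin{prop}\label{prop:rank}
One has $c=p-3\delta$ if $3\delta<p$, and $c\leq 3$ if $3\delta\geq p$.
\end{prop}

\begin{proof}
Suppose first that $3\delta\leq p$, so that $Z$ is general. Then $\sigma_{C,Z}$ is the pull--back of a non--degenerate form by the map
\[
A_Z\longrightarrow\bigoplus_{z\in Z}T^*_z\PP^2,\qquad h\mapsto (dh(z))_{z\in Z},
\]
whose kernel is $H^0(\I_Z^2(d-3))$. We apply Theorem \ref{thm:ac}(ii), noting that $\dim(S_{d-3})=p$. If $3\delta<p$, the map is surjective, and the kernel of $\sigma_{C,Z}$ is $H^0(\I_Z^2(d-3))$, of dimension $p-3\delta$. If $3\delta=p$, then $g=2\delta$ and the image has codimension at most one, whence $c\leq 2$.

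Now let $3\delta>p$, that is, $3g<2p_d$. We may suppose $g\geq 4$. By Lemma \ref{lemma:severi}, semicontinuity and the irreducibility of $V_{d,\delta}$, it suffices to exhibit one marked curve of degree $d$ and genus $g$ whose form has corank at most $3$. We will obtain it by attaching lines to a curve with general nodes.

\begin{claim}\label{cl:line}
Let $(C_1,Z_1)$ be a marked curve of degree $m$ and genus $g_1$, and let $L=\{\ell=0\}$ be a line meeting $C_1$ in $m$ distinct points of the affine plane. Let $0\leq t\leq m-1$ and let $Z'$ consist of $m-1-t$ of these points. Then $(C,Z)=(C_1\cup L,Z_1\cup Z')$ is a marked curve of genus $g_1+t$, and
\[
\sigma_{C,Z}(\ell h,\ell h')=\sigma_{C_1,Z_1}(h,h')\quad\text{for all } h,h'\in A_{Z_1}.
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:line}]
At least one point of $C_1\cap L$ is not marked, so $C\setminus Z$ is connected, and the genus is as stated because $p_{m+1}-p_m=m-1$. Let $f_1$ be the equation of $C_1$ and $f=\ell f_1$. At a point of $Z_1$, multiplication by $\ell$ multiplies both the numerator and the denominator in \eqref{eq:sigma} by $\ell^2$. At a point of $Z'$, the differentials of $\ell h$ and $\ell h'$ are both multiples of $d\ell$, so this point contributes zero.
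\end{proof}

Taking $t=0$, we can raise the degree without changing the genus or the rank. It is therefore enough to find a marked curve of genus $g$, corank at most $3$ and degree {\it at most} $d$. Define integers $m,u,t,\delta_1$ by
\[
2p_m\leq 3g<2p_{m+1},\qquad u=3g-2p_m,\qquad t=\lfloor u/4\rfloor,\qquad \delta_1=p_m-g+t .
\]
Then $5\leq m\leq d-1$ and $0\leq u\leq 2m-3$, whence
\begin{equation}\label{eq:t}
t\leq m-3\quad\text{and}\quad t\leq m-1-t .
\end{equation}
The number $c_1=p_m-3\delta_1$ equals $u-3t$, so $t\leq c_1\leq t+3$. In particular $c_1\leq m\leq p_m$, and thus $\delta_1\geq 0$.

Let $Z_1$ be a set of $\delta_1$ general points and $f_1\in H^0(\I_{Z_1}^2(m))$ a general element. By Theorem \ref{thm:ac}, the curve $C_1=\{f_1=0\}$ is a general member of $V_{m,\delta_1}$, and its genus is $g-t$. If $t=0$, the first part of the proof shows that $C_1$ has corank at most $3$, as required.

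Assume $t\geq 1$. Then $c_1>0$, so $\sigma_{C_1,Z_1}$ has rank $2\delta_1$ and kernel $K=H^0(\I_{Z_1}^2(m-3))$, of dimension $c_1$. Let $L=\{y=0\}$, which is disjoint from $Z_1$. Theorem \ref{thm:ac}(ii) has two consequences.

First, $h^1(\I^2_{Z_1}(m-1))=0$, so $f_1(x,0)$ is a general polynomial of degree $m$. We may therefore write
\[
f_1(x,0)=P(x)Q(x),\qquad P(x)=\prod_{i=1}^{m-1-t}(x-x_i),
\]
where the numbers $x_i$ and the polynomial $Q$, of degree $t+1$, are general.

Secondly, the kernel of the restriction of $K$ to $L$ is $yH^0(\I^2_{Z_1}(m-4))$. Its dimension is $\max\{0,c_1-m+2\}$, except that it may be $1$ when $c_1=m-2$. Hence the image of the restriction has dimension at least $\min\{c_1,m-3\}\geq t$. Choose $k_1,\ldots,k_t\in K$ with linearly independent restrictions to $L$, and let $K_0$ be their span. This choice does not depend on $f_1$.

Let $(C,Z)$ be the marked curve of degree $m+1$ and genus $g$ given by Claim \ref{cl:line}, with $Z'$ the set of the points $(x_i,0)$. The space $yK_0$ is orthogonal to $yA_{Z_1}$, so $\sigma_{C,Z}$ induces a pairing between $A_Z/yA_{Z_1}$ and $yK_0$. Both spaces have dimension $t$.

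\begin{claim}\label{cl:perfect}
This pairing is perfect.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:perfect}]
For $h\in A_Z$ we have $h(x,0)=P(x)v(x)$ with $\deg(v)\leq t-1$. The map $h\mapsto v$ has kernel $yA_{Z_1}$, so it identifies $A_Z/yA_{Z_1}$ with the space of all such polynomials. Let $k\in K_0$. The differential of $yk$ vanishes along $Z_1$. At $(x_i,0)$ it equals $k\,dy$, while $h_x=P'v$ and $\Hess(yf_1)=-(P'Q)^2$. Therefore
\[
\sigma_{C,Z}(h,yk)=-\sum_{i=1}^{m-1-t}w_i\,v(x_i)\,k(x_i,0),\qquad
w_i=\frac{e(x_i,0)}{P'(x_i)\,Q(x_i)^2}.
\]
By the Cauchy--Binet formula, the determinant of the pairing is, up to sign,
\[
\Delta=\sum_{|I|=t}\det\bigl(x_i^{\,j-1}\bigr)_{i\in I,\,1\leq j\leq t}\;
\det\bigl(k_j(x_i,0)\bigr)_{i\in I,\,1\leq j\leq t}\;\prod_{i\in I}w_i ,
\]
where $I\subset\{1,\ldots,m-1-t\}$. By \eqref{eq:t}, the set $I_0=\{1,\ldots,t\}$ occurs in the sum, and its term is non--zero because the $x_i$ are general. Regard $\Delta\cdot\prod_{i\in I_0}Q(x_i)^2$ as a rational function of $Q$, and evaluate it at a polynomial of degree $t+1$ which vanishes at $x_1,\ldots,x_t$ and at no other $x_i$. Only the term of $I_0$ survives. Hence $\Delta\neq 0$ for general $Q$.
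\end{proof}

Choose a complement $B_1$ of $K$ in $A_{Z_1}$ and a complement $B_2$ of $yA_{Z_1}$ in $A_Z$. Consider a vector in the kernel of the restriction of $\sigma_{C,Z}$ to $yB_1\oplus yK_0\oplus B_2$. Pairing it successively with $yK_0$, $yB_1$ and $B_2$, we find that its components in $B_2$, $yB_1$ and $yK_0$ vanish. So $\sigma_{C,Z}$ has rank at least $2\delta_1+2t$. As $g=2\delta_1+c_1+t$, the corank is at most $c_1-t\leq 3$.
\end{proof}

\section{Birational type of $V_\delta(\L)$ for general $\L$}\label{sec:type}

Let $Y$ be a desingularization of the closure of $V_{d,\delta}$, with its morphism $\iota\colon Y\to\PP^N$, and let $H=\iota^*\O(1)$. Write $g-c=2r$ and $M=3d+c$, so that $\dim(Y)=2r+M-1$. By Proposition \ref{prop:rank},
\begin{equation}\label{eq:M}
M=N+1-3\delta\ \text{ if } 3\delta<p,\qquad M\leq 3d+3\ \text{ if } 3\delta\geq p .
\end{equation}
Fix a basis $s_0,\ldots,s_{3d-1}$ of the space of linear forms on $S_d$ which vanish on $eS_{d-3}$. For any choice $s=(s_{3d},\ldots,s_{M-1})$ of $c$ further linear forms on $S_d$, set
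\[
\eta_s=\sum_{i=0}^{M-1}(-1)^i s_i\,ds_0\wedge\cdots\wedge\widehat{ds_i}\wedge\cdots\wedge ds_{M-1}
\in H^0\bigl(\Omega^{M-1}_{\PP^N}(M)\bigr).
\]
Then $\xi_s=\sigma^r\wedge\iota^*\eta_s$ is a rational section of $K_Y+MH$.

\begin{prop}\label{prop:section}
The section $\xi_s$ is regular on $Y$, and it is non--zero for general $s$.
\end{prop}

\begin{proof}
Let $D$ be a prime divisor along which $\sigma$ has a pole, and let $w$ be a local equation at its general point. By Lemma \ref{lemma:poles}, the curves parametrized by $D$ do not meet $E$ in $3d$ distinct points. Since $s_0,\ldots,s_{3d-1}$ are coordinates on $S_d/eS_{d-3}=H^0(\O_E(d))$, a non--zero homogeneous polynomial in these forms vanishes on $D$. Hence either $s_0,\ldots,s_{M-1}$ all vanish on $D$, or they define a non--dominant rational map $D\dashrightarrow\PP^{M-1}$. As $\eta_s$ is the pull--back of a twisted form of top degree on $\PP^{M-1}$, in both cases $\iota^*\eta_s$ restricts to the zero form on $D$.

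This means that, in a local trivialization of $H$, the form $\iota^*\eta_s$ is a section of $w\,\Omega_Y^{M-1}(\log D)$. By Lemma \ref{lemma:poles}, $\sigma^r$ is a section of $\Omega_Y^{2r}(\log D)$. So $\xi_s$ has no pole along $D$, and it is regular on $Y$.

At a general $C\in V_{d,\delta}$ we have $\eta_s=s_0^M\bigwedge_{i=1}^{M-1}d(s_i/s_0)$. In the tangent space to $V_{d,\delta}$, the common kernel of the first $3d-1$ factors is $eA_Z$, which has codimension $3d-1$. For general $s$, the remaining $c$ factors cut out on $eA_Z$ a complement of the kernel of $\sigma_{C,Z}$. On this complement $\sigma^r$ is a volume form, whence $\xi_s\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fujita}]
The upper bounds follow from Proposition \ref{prop:section} and \eqref{eq:M}. The invariant is positive because $V_{d,\delta}$ is uniruled. If $3\delta<p$, choose $Y$ so that the node map extends to it. Its general fibre $F$ has a birational morphism to $\PP_Z\simeq\PP^{N-3\delta}$. If $K_Y+aH$ is pseudo--effective, then so is $K_F+aH|_F$, whence $a\geq N+1-3\delta$.
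\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The codimension of $\L$ is $k=N-n\geq 3d+4$. By Bertini's theorems, $W=\iota^{-1}(\L)$ is smooth and irreducible of dimension $n-\delta\geq1$, it is birational to $V_\delta(\L)$, and
\[
K_W=(K_Y+kH)|_W .
\]
Choosing a general $\L$ and a general $C\in V_\delta(\L)$ amounts to choosing a general $C\in V_{d,\delta}$ and a general $\L$ through $C$. We denote by $Z$ the set of nodes of $C$.

Assume $3\delta\leq n$. Then $\L\cap\PP_Z$ has dimension $n-3\delta$. So the node map of $V_\delta(\L)$ is dominant, and its generic fibre is open in a linear space. Since $\Sym^\delta(\PP^2)$ is rational, so is $V_\delta(\L)$.

Assume $3\delta\geq n+2$. Then $k>M$ by \eqref{eq:M}. By Proposition \ref{prop:section}, $K_W$ is the sum of an effective divisor and of the big divisor $(k-M)H|_W$. Thus $W$ is of general type.

There remains the case $3\delta=n+1$. Here $3\leq 3\delta\leq p-4$, so $d\geq 6$, $k=M$ and $r=\delta$. The sections $\xi_s$ restrict to canonical forms on $W$, and we show that they define a birational map.

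The form $\sigma^\delta$ is the pull--back of a form of top degree on $\Sym^\delta(\PP^2)$. Hence the value of $\xi_s/\xi_{s'}$ at $C$ is the ratio of the restrictions of $\eta_s$ and $\eta_{s'}$ to $\PP_Z\simeq\PP^{M-1}$. This is the ratio of the determinants of the two systems of $M$ linear forms on $H^0(\I_Z^2(d))$. By Theorem \ref{thm:ac}(ii) we have an exact sequence
\[
0\longrightarrow H^0(\I_Z^2(d-3))\stackrel{e}{\longrightarrow}H^0(\I_Z^2(d))\longrightarrow H^0(\O_E(d))\longrightarrow 0 .
\]
So $\xi_s/\xi_{s'}$ is also the ratio of the determinants of $s$ and $s'$ on $eH^0(\I_Z^2(d-3))$. Letting $s$ vary, we see that these ratios determine the Pl\"ucker coordinates of $H^0(\I_Z^2(d-3))\subset S_{d-3}$.

This subspace determines $Z$, which is the singular locus of its general member. Indeed, Theorem \ref{thm:ac}(i) applies in degree $d-3$ provided $\delta\leq p_{d-3}$. Since
\[
3(p_{d-3}+1)-(p_d-4)=(d-6)^2 ,
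\]
this fails only for $(d,\delta)=(6,2)$. In that case the general member is the union of a line and a conic meeting at the two points of $Z$, and the assertion holds too.

Finally $\L\cap\PP_Z=\{C\}$, because $\L$ is general of codimension $M$ through $C$. So $Z$ determines $C$, and the canonical map of $W$ is birational onto its image.
\end{proof}

\section{Proof of Theorem \ref{thm:points} and two examples}\label{sec:points}

The hyperplane of curves through a general point need not be transverse to the loci of non--reduced curves, so we cannot apply Bertini's theorem and adjunction as above. The following lemma replaces them. Its proof expands sections along the leaves of a foliation, a technique due to Bogomolov and McQuillan \cite{bmq} and to Bost \cite{bo}.

\begin{lemma}\label{lemma:points}
Let $Y$ be a smooth irreducible projective variety with a morphism to $\PP^N$, such that the curve $C_q$ is integral for general $q\in Y$. Let $H$ be the pull--back of the hyperplane class, and assume that $K_Y+H$ is effective. Let $l\geq d$, and let $X^0$ be the irreducible variety of the tuples $(q,y_1,\ldots,y_l)$, with $q$ in a suitable dense open subset of $Y$ and $y_1,\ldots,y_l$ smooth points of $C_q$. If $X^0\to(\PP^2)^l$ is dominant, then no component of its general fibre is uniruled.
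\end{lemma}

\begin{proof}
Let $X$ be a smooth projective compactification of $X^0$ on which the projections extend to morphisms $\pi\colon X\to Y$ and $y_i\colon X\to\PP^2$. The kernel $\F\subset T_X$ of $d\pi$ is a foliation of rank $l$. Being saturated, it is a subbundle outside a closed set $\Sigma$ of codimension at least $2$.

Let $W$ be a component of a general fibre of $X\to(\PP^2)^l$. It is smooth, $K_W=K_X|_W$, and $\Sigma\cap W$ has codimension at least $2$ in $W$. Suppose $W$ is uniruled. Then there is a free rational curve $\gamma\colon R=\PP^1\to W$ which passes through a general point and avoids $\Sigma$, see \cite[Prop.~II.3.7 and Thm.~IV.1.9]{ko}. In particular $K_X\cdot R\leq-2$. Set $\alpha=\pi^*H\cdot R\geq 0$.

The map $\gamma^*T_X/\gamma^*\F\to\gamma^*\pi^*T_Y$ is generically an isomorphism, and $\pi^*K_Y\cdot R\geq-\alpha$ by hypothesis. Hence
\[
K_X\cdot R\geq \pi^*K_Y\cdot R+\deg(\gamma^*\F^\vee)\geq-\alpha+\deg(\gamma^*\F^\vee).
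\]
Since $l\geq d$, the next claim gives a contradiction.

\begin{claim}\label{cl:degree}
One has $d^2\deg(\gamma^*\F^\vee)\geq l^2\alpha$.
\end{claim}

To prove it, let $C_\tau=\{f_\tau=0\}$ be the curve corresponding to $\tau\in R$. The points $a_i=y_i(\gamma(\tau))$ do not depend on $\tau$. For general $\tau$, the fibre of $\gamma^*\F^\vee$ is $\bigoplus_iT^*_{a_i}C_\tau$. Let $\N_i\subset\gamma^*\F^\vee$ be the line subbundle extending the $i$--th summand. Then
\begin{equation}\label{eq:Ni}
\sum_{i=1}^l\deg(\N_i)\leq\deg(\gamma^*\F^\vee).
\end{equation}

For a positive integer $j$ put $b=lj$, and let $\G$ be the cokernel of the multiplication map
\[
f_\tau\colon S_{b-d}\otimes\O_R(-\alpha)\longrightarrow S_b\otimes\O_R .
\]
It is a vector bundle of rank $db+1-p$ and degree $\alpha\binom{b-d+2}{2}$, with fibres $H^0(\O_{C_\tau}(b))$.

Order the pairs $(\nu,i)$, with $0\leq\nu\leq dj$ and $1\leq i\leq l$, lexicographically. At step $(\nu,i)$ we impose, for general $\tau$, the further condition of vanishing to order greater than $\nu$ at the smooth point $a_i$ of $C_\tau$. This defines a decreasing filtration of $\G$ by subbundles. It ends with zero, because $C_\tau$ is integral and $l(dj+1)>db$. Each successive quotient $\G_{\nu,i}$ is zero or a line bundle, and the number of zero quotients is
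\[
l(dj+1)-(db+1-p)=l+p-1 ,
\]
which does not depend on $j$.

We assert that $\G_{\nu,i}$ injects into $\N_i^{\otimes\nu}$. For each $\tau\in R$, let $\Lambda_\tau$ be the germ at $\gamma(\tau)$ of the leaf of $\F$. Since $\gamma$ avoids $\Sigma$, the Frobenius theorem shows that the $\Lambda_\tau$ form a holomorphic family of smooth germs, with tangent spaces the fibres of $\gamma^*\F$. The map $\pi$ is constant on $\Lambda_\tau$, so $f_\tau\circ y_i$ vanishes on it. Fix a trivialization of $\O_{\PP^2}(1)$ near $a_i$. A local section $G$ of $\G$ then gives a holomorphic family of functions $G_\tau\circ y_i$ on the germs $\Lambda_\tau$.

Suppose $G$ lies in the term of the filtration preceding step $(\nu,i)$. These functions vanish to order at least $\nu$ at $\gamma(\tau)$ for general $\tau$, hence for all $\tau$. Their terms of degree $\nu$ form a local section of $\Sym^\nu(\gamma^*\F^\vee)$. It lies generically, hence everywhere, in the subbundle $\N_i^{\otimes\nu}$, and it vanishes exactly when $G$ lies in the next term of the filtration. This proves the assertion.

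Adding up degrees, we obtain
\[
\alpha\binom{lj-d+2}{2}\leq\binom{dj+1}{2}\sum_{i=1}^l\deg(\N_i)+O(j),
\]
where the error term accounts for the $l+p-1$ zero quotients. Dividing by $j^2/2$, letting $j\to\infty$ and using \eqref{eq:Ni}, we get Claim \ref{cl:degree}, and the lemma with it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $U$ be the variety of the tuples $(C,x_1,\ldots,x_k)$, with $C\in V_{d,\delta}$ and $x_1,\ldots,x_k$ smooth points of $C$. It is smooth and irreducible. The projection $\ev\colon U\to(\PP^2)^k$ is smooth wherever the $x_i$ impose independent conditions on the tangent space $H^0(\I_Z(d))/\langle f\rangle$. As $k<N-\delta$, this holds at the general point of $U$. Moreover $U$ is dense in the variety of all tuples with $x_i\in C$. So the general fibre of $\ev$ is a dense open subset of $V_\delta(\L)$, of pure dimension $n-\delta$.

If $3\delta\leq n$, then $k\leq\dim(\PP_Z)$, and $U$ is birational over $\Sym^\delta(\PP^2)\times(\PP^2)^k$ to the projectivization of a vector bundle. Hence the general fibre of $\ev$ is irreducible and rational.

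Assume now $3\delta\geq n+d$, and set $k_0=3d-1+c$ and $l=k-k_0$. By Proposition \ref{prop:rank}, either $k_0=N-3\delta$ or $k_0\leq 3d+2$. In both cases $l\geq d$. We will specialize $3d-1$ of the base points to the cubic $E$.

Take a general $C=\{f=0\}$ in $V_{d,\delta}$. Let $x_1,\ldots,x_{3d-1}$ be distinct points of $C\cap E$, and let $x_{3d},\ldots,x_k$ be general points of $C$. Since $E$ has genus one, every section of $\O_E(d)$ vanishing at $x_1,\ldots,x_{3d-1}$ is a multiple of $f|_E$. These points therefore cut out on the tangent space the subspace $eA_Z$, of dimension $g$ and codimension $3d-1$. The remaining $k-3d+1<g$ points are general on $C$, so they impose independent conditions on $eA_Z$. Thus $\ev$ is smooth at $(C,x_1,\ldots,x_k)$. Likewise, the $c$ points $x_{3d},\ldots,x_{k_0}$ impose independent conditions on the kernel of $\sigma_{C,Z}$, so they cut out a complement of this kernel.

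It follows that the locus of curves of $V_{d,\delta}$ through $x_1,\ldots,x_{k_0}$ is smooth at $C$, of dimension $g-c=2r$, and that its nodal form $\sigma$ is non--degenerate at $C$. Let $Y$ be a desingularization of the closure of its component through $C$. The equation of any curve of $Y$ restricts on $E$ to $\lambda f|_E$, where $\lambda$ is a non--zero section of $H$. The curves with $\lambda\neq0$ meet $E$ in $3d$ distinct points. By Lemma \ref{lemma:poles}, the form $\sigma^r$ has at most simple poles, all contained in $\{\lambda=0\}$. So $\lambda\sigma^r$ is a non--zero section of $K_Y+H$.

We apply Lemma \ref{lemma:points} to $Y$ and the last $l$ points. A dense open subset of $X^0$ is identified with an open subset of the fibre of $U\to(\PP^2)^{k_0}$ over $(x_1,\ldots,x_{k_0})$, along which $\ev$ is smooth. In particular $X^0\to(\PP^2)^l$ is dominant. The lemma shows that the restriction of $\ev$ to its smooth locus has a fibre with a component that is not uniruled. We conclude by Lemma \ref{lemma:spec}.
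\end{proof}

\begin{example}
The first case of Theorem \ref{thm:main} beyond the rational range is $n=2$, $\delta=1$. Here the node map identifies $V_1(\L)$ birationally with the Jacobian curve of the general net $\L$, a smooth plane curve of degree $3d-3$. For $n=3$ the node map is instead birational onto $\PP^2$. The theorem says that the same abrupt change takes place between $n=3\delta-1$ and $n=3\delta$ for every $\delta$ with $3\delta\leq p-5$.
\end{example}

\begin{example}
Take $d=30$, so that $N=495$ and $p=406$. In a general linear system of dimension $401$, the Severi variety is rational for $\delta\leq133$ and of general type for $134\leq\delta\leq400$. The curves through $122$ general points form a system of dimension $373$. Its Severi variety is rational for $\delta\leq124$ and has no uniruled component for $135\leq\delta\leq372$.
\end{example}

\begin{remark}
Some lower bound on the codimension is necessary in both theorems. The complete system, and the system of curves through at most three points, are preserved by a positive--dimensional group of projectivities, whose orbits make the Severi varieties uniruled. We do not claim that our bounds are optimal. The term $3d$ is the degree of the anticanonical class of $|\O_E(d)|\simeq\PP^{3d-1}$, and it is what prevents the argument from reaching $V_{d,\delta}/\PGL_3$.
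\end{remark}

\begin{thebibliography}{99}

\bibitem{ah} J.~Alexander, A.~Hirschowitz, {\it Polynomial interpolation in several variables}, J. Algebraic Geom. {\bf 4} (1995), 201--222.

\bibitem{ac} E.~Arbarello, M.~Cornalba, {\it Footnotes to a paper of Beniamino Segre}, Math. Ann. {\bf 256} (1981), 341--362.

\bibitem{bm} V.~V.~Batyrev, Yu.~I.~Manin, {\it Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. {\bf 286} (1990), 27--43.

\bibitem{bmq} F.~Bogomolov, M.~McQuillan, {\it Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Simons Symposia, Springer, 2016, 21--51.

\bibitem{bo} J.-B.~Bost, {\it Algebraic leaves of algebraic foliations over number fields}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 93} (2001), 161--221.

\bibitem{cdgk} C.~Ciliberto, Th.~Dedieu, C.~Galati, A.~L.~Knutsen, {\it On the locus of Prym curves where the Prym--canonical map is not an embedding}, Ark. Mat. {\bf 58} (2020), 71--85.

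\bibitem{dh} S.~Diaz, J.~Harris, {\it Geometry of the Severi variety}, Trans. Amer. Math. Soc. {\bf 309} (1988), 1--34.

\bibitem{eh} D.~Eisenbud, J.~Harris, {\it The Kodaira dimension of the moduli space of curves of genus $\geq 23$}, Invent. Math. {\bf 90} (1987), 359--387.

\bibitem{ha} J.~Harris, {\it On the Severi problem}, Invent. Math. {\bf 84} (1986), 445--461.

\bibitem{hm} J.~Harris, D.~Mumford, {\it On the Kodaira dimension of the moduli space of curves}, Invent. Math. {\bf 67} (1982), 23--86.

\bibitem{ko} J.~Koll\'ar, {\it Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) {\bf 32}, Springer, 1996.

\bibitem{ma} A.~Mattuck, {\it The field of multisymmetric functions}, Proc. Amer. Math. Soc. {\bf 19} (1968), 764--765.

\bibitem{mu} D.~Mumford, {\it Rational equivalence of $0$--cycles on surfaces}, J. Math. Kyoto Univ. {\bf 9} (1969), 195--204.

\bibitem{ser} E.~Sernesi, {\it Deformations of algebraic schemes}, Grundlehren Math. Wiss. {\bf 334}, Springer, 2006.

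\bibitem{sev} F.~Severi, {\it Sulla classificazione delle curve algebriche e sul teorema d'esistenza di Riemann}, Rend. R. Accad. Lincei (5) {\bf 24} (1915), 877--888.

\end{thebibliography}

\end{document}
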